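\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{}[subsection]
\renewcommand{\theclaim}{\thesection.\arabic{claim}}

\newcommand{\del}{\backslash}
\newcommand{\TSTAB}{\mathrm{TSTAB}}

\title{There are infinitely many $4$-critical $t$-perfect graphs,\\ and all $t$-perfect graphs are $18$-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph is $t$-perfect if its stable set polytope is described by the trivial, edge and odd cycle inequalities. Only two $4$-critical $t$-perfect graphs were known, and Chudnovsky, Cook, Davies, Oum and Tan asked whether there are infinitely many. We prove that there are. We also prove that every $t$-perfect graph is $18$-colorable, improving the bound $130$ of Novakovi\'c and Weltge.
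\end{abstract}

\section{Introduction}

Graphs in this paper are finite and have no loops or parallel edges. We write $\chi(G)$ and $\omega(G)$ for the chromatic number and the clique number of $G$. A graph $G$ is {\em $k$-critical} if $\chi(G)=k$ and $\chi(G\del v)<k$ for each vertex $v$. Its {\em odd girth} is the length of a shortest odd cycle, and its {\em holes} are its induced cycles other than triangles.

Let $\TSTAB(G)$ be the set of vectors $x\in[0,1]^{V(G)}$ such that
\[
x_u+x_v\leq1\ \text{ for each edge } uv,\qquad \sum_{v\in V(C)}x_v\leq\frac{|V(C)|-1}{2}\ \text{ for each odd cycle } C.
\]
The graph $G$ is {\em $t$-perfect} if every vector in $\TSTAB(G)$ is a convex combination of incidence vectors of stable sets. It is {\em $h$-perfect} if this holds for those vectors in $\TSTAB(G)$ that give each clique total weight at most one. The study of $t$-perfect graphs was begun by Chv\'atal \cite{Ch75}; see \cite[Chapter 68]{Sch} for a survey.

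Every $t$-perfect graph has fractional chromatic number at most three. A $t$-perfect graph is $3$-colorable when it is claw-free \cite{BS12}, $P_5$-free \cite{BF} or fork-free \cite{CW}. This fails in general: Laurent and Seymour (see \cite[p.~1207]{Sch}) found a $4$-critical $t$-perfect graph with nine vertices, and Benchetrit \cite{Ben} found one with ten. Seb\H{o} (see \cite{BS12}) conjectured that three colors are enough in the absence of triangles, and Shepherd asked the following.

\begin{problem}\label{shepherd}(\cite{JT}, Problem 8.14.)
Is every $t$-perfect graph $4$-colorable?
\end{problem}

No constant bound was known until Chudnovsky, Cook, Davies, Oum and Tan \cite{CCDOT} proved that $199053$ colors suffice. Novakovi\'c and Weltge \cite{NW} recently lowered this to $130$. The authors of \cite{CCDOT} noted that the two graphs above were the only known $4$-critical examples, and that a finite list of examples would give a polynomial-time test for $3$-colorability of $t$-perfect graphs. They posed the next problem.

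\begin{problem}\label{infinite}(\cite{CCDOT}, Problem 6.1.)
Are there infinitely many $4$-critical $t$-perfect graphs?
\end{problem}

We answer Problem \ref{infinite} affirmatively, and we improve the bound for Problem \ref{shepherd}.

\begin{theorem}\label{critical}
For each integer $n\geq2$, there is a $4$-critical $t$-perfect graph with $8n+1$ vertices.
\end{theorem}

\begin{theorem}\label{color}
Every $t$-perfect graph is $18$-colorable, and every $h$-perfect graph $G$ is $(\omega(G)+15)$-colorable.
\end{theorem}

Theorem \ref{color} follows from a statement that does not mention polytopes. When the neighbors of a vertex $v$ form a stable set, the {\em $t$-contraction} at $v$ contracts all edges at $v$ and removes parallel edges. A {\em $t$-minor} is obtained by vertex deletions and $t$-contractions. An {\em odd wheel} is an odd cycle together with a vertex adjacent to all of it, so $K_4$ is an odd wheel. Odd wheels are not $t$-perfect, and all $t$-minors of a $t$-perfect graph are $t$-perfect \cite{GS}; proofs of both facts are given in \cite[Section 2]{CCDOT}.

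\begin{theorem}\label{color+}
Every graph with odd girth at least $15$ and with no odd wheel as a $t$-minor is $12$-colorable.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{color} assuming Theorem \ref{color+}.]
As in \cite{CCDOT}, we use arguments of Sbihi and Uhry \cite{SU}, Marcus and Seb\H{o}. Let $G$ be $t$-perfect with odd girth at least $2\ell+1$. The vector with all entries $\ell/(2\ell+1)$ lies in $\TSTAB(G)$, and is tight on each cycle of length $2\ell+1$. Any stable set used in a convex decomposition of this vector therefore meets all these cycles. Deleting such a set for $\ell=1,\ldots,6$ in turn leaves a $t$-perfect graph with odd girth at least $15$. So $\chi(G)\leq18$, and $\chi(G)\leq17$ when $G$ is triangle-free.

If $G$ is $h$-perfect and $\omega(G)\geq3$, the vector with all entries $1/\omega(G)$ similarly gives a stable set meeting all largest cliques. Induced subgraphs of $G$ are $h$-perfect, so deleting $\omega(G)-2$ stable sets leaves a triangle-free $h$-perfect graph. Such a graph is $t$-perfect.
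\end{proof}

Our proof of Theorem \ref{color+} adapts a lemma from, and partly resembles, the method by which Chen \cite{Chen} colors graphs with girth $2\ell$ and no longer even holes. One studies {\em jumps}, that is, paths that leave a hole and return to it, and uses their parities to force a forbidden subdivision of $K_4$. Jumps were used earlier by Chudnovsky and Seymour \cite{CS}. For Theorem \ref{color+}, we obtain an odd hole from a short jump over a maximal bipartite piece, and extend it to a subdivision of $K_4$ whose face cycles are all odd. The plan of finding an odd wheel from one distance level and paths of both parities is due to \cite{CCDOT}. Our way of ordering vertices through their parents follows \cite{CSSS}.

For Theorem \ref{critical} we attach to an odd hole many bundles of jumps, each across a single vertex, so that jumps from different bundles never cross. The resulting graphs are Haj\'os sums of copies of the Laurent--Seymour graph, and the work lies in proving that they are $t$-perfect. They contain triangles and have $2$-vertex cuts. Problem \ref{shepherd} and Seb\H{o}'s conjecture remain open.

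\section{Preliminaries}

We identify a set of vertices with the subgraph it induces. Two sets are {\em anticomplete} if they are disjoint and no edge joins them. For a path $P$, we write $P^*$ for its interior and $P(u,v)$ for its subpath between $u$ and $v$. A path is {\em odd} or {\em even} according to its number of edges. A {\em parity pair} from $u$ to $v$ consists of two induced $(u,v)$-paths, one odd and one even. The set of vertices at distance at most $r$ from $Y$ in a graph $H$ is denoted by $N_H^r[Y]$, and the subscript is omitted when $H=G$.

The first lemma is a variant of \cite[Lemma 2.1]{Chen}.

\begin{lemma}\label{tree}
Any three vertices of a connected triangle-free graph lie in an induced tree all of whose leaves are among them.
\end{lemma}
\begin{proof}
Take a minimal connected set $T$ containing the three vertices, and suppose that it has a cycle $C$. By minimality, for each $w\in V(C)$, one of the three vertices has the property that every path in $T$ from it to $C$ first meets $C$ at $w$. So $C$ is a triangle, a contradiction. Hence $T$ is a tree, and by minimality it has no other leaves.
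\end{proof}

\begin{lemma}\label{ball}
Let $G$ have odd girth at least $15$, and let $v\in V(G)$. Then $N^6[v]$ is bipartite. Moreover, if $K\subseteq V(G)$ and $\chi(K)\geq4$, then some component of $K\del N^6[v]$ has chromatic number at least $\chi(K)-1$.
\end{lemma}
\begin{proof}
For each $r\leq6$, the set $S_r$ of vertices at distance $r$ from $v$ is stable. This gives the first statement. Some component of $K\del S_6$ has chromatic number at least $\chi(K)-1\geq3$. It is not contained in $N^5[v]$, so it is disjoint from $N^6[v]$.
\end{proof}

Let $P$ be an induced path, and let $w\notin V(P)$ be adjacent to its ends. Suppose that the neighbors of $w$ on $P$ are at even distances along $P$, and that $P^*$ has no neighbors outside $V(P)\cup\{w\}$. Then $t$-contracting the second, fourth, $\ldots$ vertices of $P$ shrinks $P$ to one vertex. We call this {\em folding} $P$. It does not change the parity of a path or cycle containing $P$.

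We also need a theorem of Barahona and Mahjoub \cite{BM}, which says that the cut polytope of a graph with no $K_5$-minor is described by the trivial inequalities and the cycle inequalities of its induced cycles. Applied to a wheel whose center represents the constant $0$, it reads as follows. (The inequalities of the triangles at the center hold because the distributions $\mu_i$ exist.)

\begin{lemma}\label{glue}(\cite{BM}.)
Let $n\geq2$, and take subscripts modulo $n+1$. For each $i$, let $\mu_i$ be a distribution for a pair $(\xi_{i-1},\xi_i)$ of $\{0,1\}$-valued variables, where $\mu_i$ and $\mu_{i+1}$ agree on $\xi_i$. Let $\rho_i$ be the probability under $\mu_i$ that $\xi_{i-1}\neq\xi_i$. If
\begin{equation}\label{cyc}
\sum_{i\in O}(1-\rho_i)+\sum_{i\notin O}\rho_i\geq1
\end{equation}
for every $O\subseteq\{0,\ldots,n\}$ of odd size, then some distribution for $(\xi_0,\ldots,\xi_n)$ extends all the $\mu_i$.
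\end{lemma}

\section{Odd subdivisions of $K_4$}

Let $H$ be a subgraph of $G$, not necessarily induced, that is a subdivision of $K_4$. Its {\em ears} and {\em face cycles} are the paths and cycles corresponding to the edges and triangles of $K_4$. We call $H$ an {\em odd $K_4$-subdivision} if its four face cycles are odd. If three of them are odd, then so is the fourth. A {\em chord} of $H$ is an edge of $G$ that is not in $H$ but has both ends in $H$.

\begin{lemma}\label{wheel}
Let $H$ be an odd $K_4$-subdivision in $G$ with branch vertices $a,c,d,h$. Suppose that the ears $ad$ and $cd$ have length at least two, that one of the ears $ha$ and $hc$ is odd, and that every chord of $H$ joins $h$ to an internal vertex of the ear $ad$ or $cd$. Then $G$ has an odd wheel as a $t$-minor.
\end{lemma}
\begin{proof}
Delete the vertices outside $H$. By $t$-contracting degree-$2$ vertices, shorten each of the ears $ha,hc,ac,hd$ to length one or two. By symmetry assume that $hc$ is an edge. Then $ha$ and $ac$ have equal length. If this length is two, $t$-contract $a$ and call the new vertex $a$. Now $ach$ is a triangle, and the three ears at $d$ have the same parity. If they are even, $t$-contract $d$ and call the new vertex $d$.

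The vertices other than $h$ now induce a cycle, which the neighbors $a,c,d$ of $h$ divide into three odd paths. Any vertex of this cycle not adjacent to $h$ has degree two, and $t$-contracting it shortens one of the three paths by two. Repeating this step gives an odd wheel.
\end{proof}

The next lemma shows that two parity pairs are enough to make all face cycles odd.

\begin{lemma}\label{close}
Let $C$ be an induced odd cycle of $G$, and let $a,c,h$ be distinct vertices of $C$. Suppose that, of the three paths into which they divide $C$, one with end $h$ is odd. Let $U$ be a connected triangle-free set disjoint from $C$ that contains a neighbor of $h$, and let $g_0,g_2\in U$ be distinct. Let $A_0,A_1$ be a parity pair from $a$ to $g_0$, and let $D_0,D_1$ be a parity pair from $c$ to $g_2$. Assume that for all $i,j\in\{0,1\}$,
\begin{itemize}
\item[(1)] the sets $V(C)$, $U$, $A_i^*$ and $D_j^*$ are pairwise disjoint, and
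\item[(2)] each edge with both ends in their union is incident with $h$ or lies in one of $C,U,A_i,D_j$.
\end{itemize}
Then $G$ has an odd wheel as a $t$-minor.
\end{lemma}
\begin{proof}
Since $A_0,A_1$ are induced and distinct, neither is an edge. The same holds for $D_0,D_1$. Choose an induced $(g_0,g_2)$-path $Q$ in $U$ and a path $P$ in $U\cup\{h\}$ from $h$ to a vertex $d$ of $Q$, with $P$ as short as possible. Then $P$ is induced, and the only vertex of $P\del d$ with neighbors in $Q$ is the vertex $w$ next to $d$. If $w\neq h$, then $d$ is its only neighbor in $Q$. Indeed, otherwise its first and last neighbors on $Q$ are nonadjacent, so we can reroute $Q$ through $w$ and shorten $P$.

Thus $C\cup A_i\cup D_j\cup Q\cup P$ is a subdivision of $K_4$ with branch vertices $a,c,d,h$, and its chords are as in Lemma \ref{wheel}. Choose $i$ so that the face cycle through $a,d,h$ is odd, and $j$ so that the face cycle through $c,d,h$ is odd. Since $C$ is odd, Lemma \ref{wheel} applies.
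\end{proof}

\section{Proof of Theorem \ref{color+}}

Let $G$ have odd girth at least $15$ and $\chi(G)\geq13$. We show that $G$ has an odd wheel as a $t$-minor. We may assume that $G$ is connected. Let $L_i$ be the set of vertices at distance $i$ from a fixed vertex. If every $L_i$ were $6$-colorable, two disjoint sets of six colors used alternately would color $G$. So some $L_k$ has a component $X_0$ with $\chi(X_0)\geq7$, and $k\geq7$ by Lemma \ref{ball}. Set $U_0:=L_0\cup\cdots\cup L_{k-3}$. This set is connected and anticomplete to $L_{k-1}\cup L_k$, and each vertex of $L_{k-2}$ has a neighbor in it.

A {\em parent} of a vertex of $X_0$ is a neighbor in $L_{k-1}$. For $X\subseteq X_0$, let $\Pi(X)$ be the set of parents of vertices of $X$. Fix a minimal set $W\subseteq L_{k-2}$ in which every vertex of $\Pi(X_0)$ has a neighbor. Let $\Gamma(X)$ be the set of vertices of $W$ with a neighbor in $\Pi(X)$.

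Suppose that a connected set $X$ and a root in $X$ are given. The {\em depth} of a vertex of $X$ is its distance from the root within $X$. For $b\in\Pi(X\cap X_0)$, let $\tau(b)$ be the least depth of a neighbor of $b$ in $X$. For $x\in X\cap X_0$, let $\tau(x)$ be the least value of $\tau$ on the parents of $x$. Then $x$ has depth at least $\tau(x)$. Hence

\medskip\noindent{\bf (a)} whenever $\tau(w)$ is defined, $w$ has no neighbor of depth less than $\tau(w)-1$.
\medskip

We first construct the two parity pairs needed for Lemma \ref{close}.

\begin{claim}\label{exit}
Let $X\subseteq X_0$ be connected, let $q\in X$, and let $Z\subseteq X$ be non-bipartite. Then there is a parity pair from $q$ to some $g\in\Gamma(Z)$ whose other vertices all lie in $X\cup\Pi(Z)$.
\end{claim}
\begin{proof}[Subproof.]
Root $X$ at $q$. Since $Z$ is not bipartite, it has an edge $uv$ such that $s:=\tau(u)$ and $t:=\tau(v)$ have the same parity, say with $s\leq t$. Let $b_u,b_v$ be parents of $u,v$ attaining these values. Let $P_u,P_v$ be paths in $X$ of lengths $s,t$ from $q$ to neighbors of $b_u,b_v$, respectively. Let $g\in W$ be adjacent to $b_v$.

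The path $P_v$ followed by $b_v,g$ is induced and has length $t+2$. The path $P_u$ followed by $b_u,u,v,b_v,g$ is a walk of length $s+5$. By (a), a cycle in the graph induced by this walk can use only $b_u,u,v,b_v,g$ and the last two vertices of $P_u$. So this graph is bipartite. A shortest $(q,g)$-path in it has the parity of $s+5$, and completes the pair.
\end{proof}

\begin{claim}\label{entrance}
There are a connected set $X_1\subseteq X_0$ with $\chi(X_1)\geq5$, an induced path $F$ in $X_0\del X_1$ with first vertex $q$, and a parity pair $R_0,R_1$ from $q$ to some $g_0\in W$, such that for $i\in\{0,1\}$,
\begin{itemize}
\item[(1)] the last vertex of $F$ has a neighbor in $X_1$, and no other vertex of $F$ does;
\item[(2)] $R_i\del q$ is anticomplete to $(F\del q)\cup X_1\cup\Pi(X_1)$;
\item[(3)] $R_i\del g_0$ lies in $L_{k-1}\cup L_k$ and is anticomplete to $\Gamma(X_1)$.
\end{itemize}
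\end{claim}
\begin{proof}[Subproof.]
Take $g_0\in W$. By the minimality of $W$, some $p_0\in\Pi(X_0)$ has $g_0$ as its only neighbor in $W$. Define depth and $\tau$ using the set $X_0\cup\{p_0,g_0\}$ rooted at $g_0$.

A {\em tail} of $x\in X_0$ of {\em rank} $r$ is a path of one of the following two kinds, where $b\in\Pi(X_0)$:
\begin{itemize}
\item $bx$, where $r=\tau(b)=\tau(x)$ is even;
\item $bx'x$, where $x'\in X_0$ and $r=\tau(b)=\tau(x')$ is odd.
\end{itemize}
Let $e(x)$ be the least rank of a tail of $x$, with $e(x)=\infty$ if there is none. For each edge $xx'$ of $X_0$, one of its ends has a tail of rank $\tau(x)$, so
\begin{equation}\label{rank}
\min\{e(x),e(x')\}\leq\tau(x).
\end{equation}

The vertices $x\in X_0$ such that $e(x)<e(x')$ for all neighbors $x'\in X_0$ form a stable set. Delete this set from $X_0$, and let $K$ be a remaining component with $\chi(K)\geq6$. Choose $v\in K$ with $t:=e(v)$ minimum. By (\ref{rank}), $t$ is finite and $\tau\geq t$ on $K\cup\Pi(K)$. Since $v$ was not deleted, it has a neighbor $u\in X_0$ with $s:=e(u)\leq t$, and $\tau(u)\geq s$ by (\ref{rank}).

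Let $T_u,T_v$ be tails of $u,v$ of ranks $s,t$, starting at $b_u,b_v$. Then $\tau\geq s$ on $T_u$ and $\tau\geq t$ on $T_v$. Let $P_u,P_v$ be paths in $X_0\cup\{p_0,g_0\}$ of lengths $s,t$ from $g_0$ to neighbors of $b_u,b_v$. Both walks $P_uT_u$ and $P_vT_v$ are even. Let $M$ be the set of their vertices.

Form $\Lambda$ from $V(T_u\cup T_v)$ by adding the vertices of $P_u\cup P_v$ of depth at least $t-1$, and then removing $b_u$ if $s\leq t-2$. Then $\Lambda$ is connected and $v\in\Lambda\subseteq N^5[v]$. Each vertex of $M\del\Lambda$ has depth at most $t-2$ or is a parent with $\tau<t$, so $K$ is anticomplete to $M\del\Lambda$.

By Lemma \ref{ball}, $K\del N^6[v]$ has a component $X_1$ with $\chi(X_1)\geq5$. It is anticomplete to $\Lambda$. Take a shortest path in $K$ from $\Lambda\cap K$ to $X_1$. Let $q$ be its last vertex with a neighbor in $\Lambda$, and let $F$ be its subpath from $q$ to the vertex just before $X_1$. Then (1) holds, $q\notin M$, and $(F\del q)\cup X_1$ is anticomplete to $M$.

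Each vertex of $M$ lies in $N^4[v]$ or has depth less than $t$. Each vertex of $\Pi(X_1)$ is at distance at least six from $v$ and has $\tau\geq t$. As $\tau(p_0)=0$, it follows that $\Pi(X_1)$ is anticomplete to $M$. In particular $g_0\notin\Gamma(X_1)$, so $p_0$ has no neighbor in $\Gamma(X_1)$. The only other possible vertices of $M\cap L_{k-1}$ are $b_u,b_v\in N^3[v]$, while $\Gamma(X_1)$ is disjoint from $N^4[v]$. Hence (2) and (3) hold for all $(q,g_0)$-paths in $M\cup\{q\}$.

It remains to find the parity pair. Let $G_v$ be induced by $V(P_v)\cup\Lambda\cup\{q\}$, and let $G_u$ be induced by $V(P_u\cup T_u)\cup\Lambda\cup\{q\}$. The vertices of $T_u\del b_u$ are within distance two of $v$ in $X_0$, so they have depth at least $t-2$. With (a), this shows that $\Lambda\cup\{q\}$ has no neighbor of depth less than $t-3$. So every cycle of $G_v$ lies in $\Lambda\cup\{q\}$ together with the last four vertices of $P_v$, and hence in $N^6[v]$. Similarly, $V(T_u)\cup\Lambda\cup\{q\}$ has no neighbor of depth less than $s-2$, and the last three vertices of $P_u$ are in $N^6[v]$. So every cycle of $G_u$ lies in $N^6[v]$.

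Thus $G_u$ and $G_v$ are bipartite. There is an even walk from $g_0$ to $v$ in $G_v$ and an odd one in $G_u$, and the two graphs share a $(v,q)$-path in $\Lambda\cup\{q\}$. Therefore shortest $(q,g_0)$-paths in $G_u$ and $G_v$ form a parity pair.
\end{proof}

Fix $X_1,F,q,g_0,R_0,R_1$ as in \ref{entrance}. Set $X:=V(F)\cup X_1$ and $B:=\Pi(X_1)$, and let $H$ be the graph induced by $X\cup B$. Let $Y$ be a maximal connected subset of $X$ such that $q\in Y$ and $N_H^3[Y]$ is bipartite. It exists by Lemma \ref{ball}. Let $\varphi$ be a proper $2$-coloring of $N_H^3[Y]$.

Delete one color class of $\varphi$ from $X_1$, and now let $K$ be a remaining component with $\chi(K)\geq4$. Every remaining vertex of $N_H^2[Y]$ is isolated, so $K\cap N_H^2[Y]=\emptyset$. Since $X$ is connected, it contains a path from $K$ to a vertex $z\notin Y$ such that $z$ is the only vertex of the path in $N_H^1[Y]$.

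By a {\em short jump} we mean a walk $j_1j_2\cdots j_7$ in $H$ with $j_1=z$, $j_7\in N_H^1[Y]$ and $\varphi(j_1)\neq\varphi(j_7)$.

\begin{claim}\label{jump}
A short jump exists. Every short jump is a shortest path of $H$ between its ends, and its vertices are at distances $1,2,3,4,3,2,1$ from $Y$ in $H$.
\end{claim}
\begin{proof}[Subproof.]
Let $\psi$ be the proper $2$-coloring of $N_H^3[z]$ with $\psi(z)=\varphi(z)$. Since $N_H^2[z]\subseteq N_H^3[Y]$, the common domain of $\varphi$ and $\psi$ is connected, so they agree on it. By the maximality of $Y$, their union is not a proper coloring. Hence there is an edge $ww'$ with $w\in N_H^3[z]\del N_H^3[Y]$, $w'\in N_H^3[Y]$ and $\psi(w)=\varphi(w')$. In $H$, the distances from $z$ to $w$ and from $w'$ to $Y$ both equal three. Walk from $z$ to $w$ in three steps, then to $w'$, and then two steps towards $Y$. The color changes exactly five times, so this is a short jump.

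An even walk between the ends of a short jump must leave $N_H^3[Y]$. So it has length at least six, and if equality holds then its distances from $Y$ are as stated. An odd walk of length at most five between these ends would give an odd cycle of length at most eleven.
\end{proof}

Choose a short jump $J=j_1\cdots j_7$ with as many vertices in $B$ as possible. If $J$ meets $F$, then by \ref{entrance} (1) the set $Y$ is a proper initial subpath of $F$. In this case $z$ is its only neighbor in $X\del Y$, so $j_7\in B$. Call $J$ {\em exceptional} if it meets $F$ and $j_7$ is its only vertex in $B$. Set $J^-:=J\del j_7$ if $J$ is exceptional, and $J^-:=J$ otherwise.

By Lemma \ref{ball}, $K\del N^6[j_4]$ has a non-bipartite component $X_2$. Let $F'$ be a shortest path in $X$ from $X_2$ to $z$ that meets $N_H^1[Y]$ only in $z$. Let $q'$ be its first vertex with a neighbor in $J^-$. By \ref{jump}, there are two possibilities.
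\begin{itemize}
\item The vertex $q'$ has exactly one neighbor $j_r$ in $J^-$. Set $c:=j_r$ and $J':=J$.
\item The neighbors of $q'$ in $J$ are exactly $j_{r-1}$ and $j_{r+1}$, and both lie in $J^-$. Set $c:=q'$, obtain $J'$ from $J$ by replacing $j_r$ with $c$, and rename as $q'$ the vertex before $c$ on $F'$.
\end{itemize}
In both cases $J'$ is an induced $(j_1,j_7)$-path of length six in $N^3[j_4]$, and its interior is anticomplete to $Y$.

Apply \ref{exit} to the union of $X_2$ and the part of $F'$ up to $q'$, with root $q'$ and $Z=X_2$. Add the edge $cq'$ to both paths. This gives paths $D_0,D_1$ of different parity from $c$ to some $g_2\in\Gamma(X_2)$. The sets $X_2$, $\Pi(X_2)$ and $\Gamma(X_2)$ are at distances at least $7$, $6$ and $5$ from $j_4$. Also, $X_2\cup\Pi(X_2)$ is anticomplete to $Y$, because $K\cap N^2_H[Y]=\emptyset$. Together with \ref{entrance}, these facts give the following for all $i,j\in\{0,1\}$.

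\medskip\noindent{\bf (b)} $D_0,D_1$ is a parity pair. The paths $D_j$ and $R_i$ are disjoint, and $D_j\del c$ is anticomplete to $Y\cup V(R_i)$, except that $g_2$ may be adjacent to $g_0$. The path $D_j\del c$ is disjoint from $J'$, and the only edge between them is $cq'$, apart from edges at $j_7$ when $J$ is exceptional.

\medskip\noindent{\bf (c)} Each vertex of $\Gamma(X_1)\cap N^4[j_4]$ is different from $g_0,g_2$ and is anticomplete to $Y\cup R_i^*\cup D_j^*$.
\medskip

Next we complete $J'$ to an odd hole. For $i\in\{1,7\}$, let $E_i$ be a shortest path in $Y$ from $q$ to a neighbor of $j_i$. Suppose that $j_7$ has neighbors in $E_1$. They all have the same color under $\varphi$. Delete $Y\del V(E_1)$, and fold the subpath of $E_1$ between the first and last of these neighbors. If $j_7$ has no neighbor in $E_1$ but $j_1$ has one in $E_7$, do the same with the subscripts $1$ and $7$ exchanged. Otherwise $j_1$ and $j_7$ have degree one in $V(E_1\cup E_7)\cup\{j_1,j_7\}$, and we apply Lemma \ref{tree} to $q,j_1,j_7$ in this set.

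In each case we obtain an induced tree $T$ containing $q$, in which $j_1,j_7$ are leaves and only $q$ can be another leaf. Since $\varphi(j_1)\neq\varphi(j_7)$, the $(j_1,j_7)$-path of $T$ is odd, and with $J'$ it forms an odd hole $C$. Let $a$ be the vertex of this path closest to $q$ in $T$. Then $a\notin V(J')$. Extending $R_0,R_1$ along $T$ gives a parity pair $A_0,A_1$ from $a$ to $g_0$. When $J$ is exceptional we have $V(E_1)=Y$, so $a$ is adjacent to $j_7$.

From now on we keep only $C,A_0,A_1,D_0,D_1,U_0$ and the vertices $g_1,p$ chosen below. These two vertices have no neighbors in $Y$, so they do not affect the folding above. In every case $g_1\in\Gamma(X_1)\cap N^4[j_4]$, and conditions (1) and (2) of Lemma \ref{close} follow from \ref{entrance}, (b) and (c). Set
\[
U^+:=U_0\cup\{g_0,g_1,g_2\},\qquad U^-:=U_0\cup\{g_0,g_2\}.
\]

Case 1. $J$ is exceptional.

Let $g_1\in W$ be adjacent to $j_7$. It has no other neighbor in $C$. Since $j_7\neq c$ and $j_7$ is adjacent to $a$, Lemma \ref{close} applies with $h=j_7$ and $U=U^+$.

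\medskip
Case 2. $J$ is not exceptional, and $J'\del c$ has a vertex in $B$.

Let $g_1\in W$ be adjacent to such a vertex. The neighbors of $g_1$ in $C$ lie on $J'$, and by the odd girth they are at even distances along $J'$. Let $c_1,c_2$ be the first and last of them.

Suppose that $c$ is not on $J'(c_1,c_2)$. Fold this path to a vertex $h$. If one of the two paths of the resulting cycle from $h$ to $\{a,c\}$ is odd, apply Lemma \ref{close} with $U=U^+$. If both are even, $t$-contract $h$, whose neighbors are $g_1$ and two vertices of the cycle. Both paths become odd, and Lemma \ref{close} applies to the new vertex with $U=U^-$.

So we may assume that $c$ is on $J'(c_1,c_2)$. Then $c_1\neq c_2$, since $g_1$ has a neighbor in $J'\del c$. Suppose that $J'(c,c_2)$ has length at least two. Replace $J'(c_1,c_2)$ in $C$ by $c_1g_1c_2$, and extend $D_0,D_1$ along $J'(c,c_1)$. Then Lemma \ref{close} applies to the new odd hole, with $c_1$ in place of $c$, with $h=g_1$ and with $U=U^-$. The same argument works if $J'(c,c_1)$ has length at least two.

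Hence we may assume that $c_1cc_2$ is a subpath of $J'$. Let $Q$ be a shortest $(g_1,g_2)$-path in $U_0\cup\{g_1,g_2\}$, and choose $j$ such that the path $D_j\cup Q$ is odd. Then $V(C\cup D_j\cup Q)$ induces a subdivision of $K_4$ with branch vertices $c_1,c,c_2,g_1$ and with six odd ears. By $t$-contracting degree-$2$ vertices we obtain $K_4$.

\medskip
Case 3. $J$ is not exceptional, and $J'\del c$ has no vertex in $B$.

Now $j_r$ is the only vertex of $J$ that can be in $B$. As $J$ is not exceptional, it does not meet $F$, so $J\del j_r$ lies in $X_1$. Choose $m\in\{3,4,5,6\}$ with $|m-r|=2$. Let $p$ be a parent of $j_m$, and let $g_1\in W$ be adjacent to $p$.

By \ref{jump}, a second neighbor of $p$ in $J$ would be $j_{m-2}$ or $j_{m+2}$. Replacing $j_{m-1}$ or $j_{m+1}$ by $p$ would then contradict the choice of $J$. If $p$ had a neighbor in $Y$, then $m=6$ by \ref{jump}, and replacing $j_7$ by $p$ would again contradict the choice of $J$. So $p$ has no neighbor in $Y$, and none in $C\del\{j_m,c\}$. The only possible neighbor of $g_1$ in $C$ is $c$, and this edge would lie in a $5$-cycle through $p$ and $j_m$. So $g_1$ is anticomplete to $C$.

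Now $t$-contract $j_m$. This merges $j_{m-1},j_m,j_{m+1}$ and $p$ into a vertex $h$ adjacent to both $c$ and $g_1$, and turns $C$ into an induced odd cycle through $h$. Lemma \ref{close} applies with $U=U^+$. This completes the proof of Theorem \ref{color+}.\qed

\section{Proof of Theorem \ref{critical}}

Set $R:=\{s,m,t\}$. Let $Q$ be the graph consisting of the path $smt$, a copy of $K_{3,3}$ with sides $\{a_s,a_m,a_t\}$ and $\{b_s,b_m,b_t\}$, and the edges $ra_r,rb_r$ for $r\in R$. Adding the edge $st$ to $Q$ gives the graph of Laurent and Seymour.

For $n\geq2$, start with the odd hole $C=s_0m_1s_1m_2\cdots m_ns_ns_0$. For each $1\leq i\leq n$, add six new vertices to form a copy $Q_i$ of $Q$ in which $s_{i-1}m_is_i$ is the path $smt$. Call the resulting graph $G_n$. It has $8n+1$ vertices.

\begin{lemma}\label{4crit}
The graph $G_n$ is $4$-critical.
\end{lemma}
\begin{proof}
In a $3$-coloring of $Q$, one side of the $K_{3,3}$ is monochromatic. The path $smt$ avoids that color, so $s$ and $t$ have the same color. A $3$-coloring of $G_n$ would therefore give the adjacent vertices $s_0,s_n$ the same color.

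It remains to $3$-color $G_n\del v$ for each vertex $v$. Any proper coloring of a subset of $R$ with colors $1,2$ extends to the $K_{3,3}$: give color $3$ to every $a_r$, and then color each $b_r$ greedily. This deals with $v\in V(C)$. Otherwise we may assume that $v$ is the vertex $a_r$ of $Q_i$. Give $m_i$ color $3$, color $C\del m_i$ with $1,2$, and extend to all $Q_j$ with $j\neq i$. In $Q_i$, give the color of $r$ to the two remaining vertices $a_{r'}$. Then each of $b_s,b_m,b_t$ sees at most two colors.
\end{proof}

A {\em realization} of a vector $x$ is a random stable set that contains each vertex $v$ with probability $x_v$. So a graph $G$ is $t$-perfect if and only if every $x\in\TSTAB(G)$ has a realization. The next lemma says that the joint behavior of $s$ and $t$ in $Q$ is limited only by trivial bounds and by single $(s,t)$-paths. We write $x(I):=\sum_{r\in I}x_r$ and $y^+:=\max\{y,0\}$.

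\begin{lemma}\label{gadget}
Let $x\in\TSTAB(Q)$, and write $\alpha_r:=x_{a_r}$ and $\beta_r:=x_{b_r}$. Set
\begin{align*}
\pi&:=\max\{0,\ x(R)-1,\ x_s+\alpha_s+\beta_m+\alpha_t+x_t-2,\ x_s+\beta_s+\alpha_m+\beta_t+x_t-2\},\\
\bar\pi&:=\min\{x_s,\ x_t,\ 1-\alpha_s-\beta_t,\ 1-\beta_s-\alpha_t\}.
\end{align*}
Then $x$ has a realization containing $\{s,t\}$ with probability at most $\pi$, and a realization containing $\{s,t\}$ with probability at least $\bar\pi$.
\end{lemma}
\begin{proof}
We divide the probability space into a part of measure $\theta$, where the vertices $a_r$ may be used, and a part of measure $\theta'=1-\theta$, where the vertices $b_r$ may be used.

First we choose $\theta$. For $I\subseteq R$, set $\pi_I:=\pi$ if $s,t\in I$, and $\pi_I:=0$ otherwise. Then $x(I)\leq1+\pi_I$. Set
\[
D_I(\alpha):=x(I)+\alpha(I)-\pi_I-1,
\]
and let $f(\alpha)$ be the largest of the numbers $\alpha_r$ for $r\in R$ and $D_I(\alpha)/(|I|-1)$ for $|I|\geq2$. Define $D_I(\beta)$ and $f(\beta)$ in the same way. We claim that $f(\alpha)+f(\beta)\leq1$.

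We have $\alpha_r+\beta_{r'}\leq1$ for all $r,r'$, and the triangles give $\Delta_r:=x_r+\alpha_r+\beta_r\leq1$. Up to the symmetry between $\alpha$ and $\beta$, the remaining cases of the claim are as follows. Here $I,I'$ are $2$-element subsets of $R$, and $k\in R$.
\begin{itemize}
\item[(i)] $D_I(\alpha)+\beta_k\leq1$. For $k\in I$, add a triangle inequality and an edge inequality. For $I=\{s,t\}$ and $k=m$, use the definition of $\pi$. Otherwise $I=\{r,m\}$, and we use the $5$-cycle $rma_mb_ka_rr$.
\item[(ii)] $D_R(\alpha)+2\beta_k\leq D_{R\del k}(\alpha)+\beta_k+\Delta_k\leq2$, by (i).
\item[(iii)] $D_I(\alpha)+D_I(\beta)\leq x(I)-2\pi_I\leq1$, and $D_R(\alpha)+D_R(\beta)\leq x(R)+1-2\pi\leq2$.
\item[(iv)] Let $I=\{k,i\}$ and $I'=\{k,j\}$ be distinct. Then
\[
D_I(\alpha)+D_{I'}(\beta)\leq x(R)+\alpha_i+\beta_j-1-\pi_I-\pi_{I'}\leq1.
\]
For $k=m$ the last step uses the $5$-cycle $mia_ib_jjm$. Otherwise it uses $\pi_I+\pi_{I'}=\pi$.
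\item[(v)] If $I=R\del k$, then by (i),
\[
2D_I(\alpha)+D_R(\beta)=(D_I(\alpha)+\beta_k)+\Delta(I)+(x(R)-\pi)-\pi_I-2\leq2.
\]
\end{itemize}
So we can choose $\theta\geq f(\alpha)$ and $\theta'\geq f(\beta)$ with $\theta+\theta'=1$.

Next we divide each $x_r$ between the two parts. Set
\begin{align*}
\ell_r&:=(x_r+\beta_r-\theta')^+, & \lambda&:=\max\{\ell_s,\ \ell_t,\ \ell_s+\ell_t-\pi\},\\
\ell'_r&:=(x_r+\alpha_r-\theta)^+, & \lambda'&:=\max\{\ell'_s,\ \ell'_t,\ \ell'_s+\ell'_t-\pi\}.
\end{align*}
Then
\begin{equation}\label{room}
\ell_r+\ell'_r\leq x_r,\qquad \ell_m+\lambda\leq\theta,\qquad \ell'_m+\lambda'\leq\theta',\qquad \lambda+\lambda'\leq1-x_m.
\end{equation}
The first inequality follows from $\alpha_r\leq\theta$, $\beta_r\leq\theta'$ and $\Delta_r\leq1$. For the second, $\ell_m+\lambda\leq x(I)+\beta(I)-|I|\theta'-\pi_I$ for some $I\subseteq R$. The right side is at most $\theta$, clearly when $|I|\leq1$, and because $\theta'\geq f(\beta)$ otherwise. The third is symmetric. For the fourth, if $\lambda$ or $\lambda'$ equals the last term in its definition, then $\lambda+\lambda'\leq x_s+x_t-\pi\leq1-x_m$. Otherwise either $\lambda+\lambda'\leq\max\{x_s,x_t\}$, or by symmetry $\lambda+\lambda'=x_s+\beta_s+x_t+\alpha_t-1$. In the last case we use the $5$-cycle $msb_sa_ttm$.

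By (\ref{room}), there are $w\in[\lambda,\theta-\ell_m]$ and $w'\in[\lambda',\theta'-\ell'_m]$ with $w+w'=1-x_m$. Set $u_m:=\theta-w$ and $u'_m:=\theta'-w'$. For $r\in\{s,t\}$ we have $\ell_r+\ell'_r\leq x_r\leq w+w'$, so we can write
\[
x_r=u_r+u'_r\quad\text{with}\quad u_r\in[\ell_r,w],\quad u'_r\in[\ell'_r,w'].
\]
Here $u_r$ can be any number between $\max\{\ell_r,x_r-w'\}$ and $\min\{w,x_r,\theta-\alpha_r\}$, and $u_s,u_t$ can be chosen independently.

For each $r\in R$, choose an event $E_r$ with measure $u_r$ in the first part and $u'_r$ in the second, such that $E_m$ is disjoint from $E_s\cup E_t$. Since $u_r\leq x_r-\ell'_r\leq\theta-\alpha_r$, the first part has room for an event of measure $\alpha_r$ disjoint from $E_r$, and we use it for $a_r$. Similarly we place $b_r$ in the second part. This realizes $x$. Within each part, $E_s$ and $E_t$ may be placed arbitrarily outside $E_m$.

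Placing them to overlap as little as possible gives $\Pr(E_s\cap E_t)=\gamma^++(\gamma')^+$, where $\gamma:=u_s+u_t-w$ and $\gamma':=u'_s+u'_t-w'$. Note that $\gamma+\gamma'=x(R)-1\leq\pi$, so one of $\gamma,\gamma'$ is always at most $\pi$. Take $u_s,u_t$ as small as possible. Then either $u_s+u_t=\ell_s+\ell_t\leq w+\pi$, or $u_s+u_t\leq x_s+x_t-w'\leq w+\pi$. So some choice has $\gamma\leq\pi$, and symmetrically some choice has $\gamma'\leq\pi$. By continuity, some choice has both. For that choice $\gamma^++(\gamma')^+\leq\pi$.

Placing them to overlap as much as possible gives
\[
\Pr(E_s\cap E_t)=\min\{u_s,u_t\}+\min\{u'_s,u'_t\}=\min\{x_s,\ x_t,\ u_s+u'_t,\ u_t+u'_s\}.
\]
The last two terms have sum $x_s+x_t\geq2\bar\pi$. By continuity and symmetry, it is enough to show that $u_s+u'_t$ can be made at least $\bar\pi$. Its largest value is
\[
\min\{w,x_s,\theta-\alpha_s\}+\min\{w',x_t,\theta'-\beta_t\}.
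\]
All six terms are non-negative. Moreover $w+w'\geq x_s$, and $(\theta-\alpha_s)+(\theta'-\beta_t)\geq\bar\pi$. Finally, $w\geq\ell_t$ gives $w+\theta'-\beta_t\geq x_t$, and $w'\geq\ell'_s$ gives $\theta-\alpha_s+w'\geq x_s$. So this value is at least $\bar\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{critical}.]
By Lemma \ref{4crit}, it suffices to realize each $x\in\TSTAB(G_n)$. For a path or cycle $P$, set $\sigma(P):=\sum_{uv\in E(P)}(1-x_u-x_v)$. The odd cycle inequalities say that $\sigma\geq1$ on every odd cycle. Let $Q_0$ be the edge $s_ns_0$, take subscripts modulo $n+1$, and set $y_i:=x_{s_i}-\frac12$.

For a realization of the restriction of $x$ to $Q_i$, let $\rho_i$ be the probability that it contains exactly one of $s_{i-1},s_i$. If it contains both with probability $p$, then $\rho_i=x_{s_{i-1}}+x_{s_i}-2p$. The possible values of $\rho_i$ form a closed interval, which is non-empty by Lemma \ref{gadget}. Each of them satisfies
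\begin{equation}\label{triv}
\rho_i\geq|y_{i-1}-y_i|\qquad\text{and}\qquad 1-\rho_i\geq|y_{i-1}+y_i|.
\end{equation}
Substituting the terms of $\pi$ and $\bar\pi$ for $p$ gives the following. For $i=0$ both statements hold because $p=0$.

\medskip\noindent{\bf (d)} The largest value of $\rho_i$ is at least $1-|y_{i-1}+y_i|$, or is at least $\sigma(P_i)$ for some even $(s_{i-1},s_i)$-path $P_i$ of $Q_i$.

\medskip\noindent{\bf (e)} The largest value of $1-\rho_i$ is at least $1-|y_{i-1}-y_i|$, or is at least $\sigma(P_i)$ for some odd $(s_{i-1},s_i)$-path $P_i$ of $Q_i$.
\medskip

Choose $\rho_0,\ldots,\rho_n$ in their intervals so that the least left side of (\ref{cyc}) is as large as possible. Suppose that (\ref{cyc}) fails for some $O$. Set $\delta_i:=1-\rho_i$ and $\varepsilon_i:=-1$ for $i\in O$, and set $\delta_i:=\rho_i$ and $\varepsilon_i:=1$ otherwise. Then $\sum_i\delta_i<1$. Two different sets of odd size differ in at least two elements, so their left sides in (\ref{cyc}) add up to at least two. Hence all other left sides exceed one. By our choice, each $\delta_i$ is therefore as large as its interval allows.

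Suppose that $\delta_i\geq1-|y_{i-1}+\varepsilon_iy_i|$ for some $i$. The product of all the $\varepsilon_j$ is $-1$. So (\ref{triv}) and the triangle inequality give
\[
\sum_{j\neq i}\delta_j\geq\sum_{j\neq i}|y_{j-1}-\varepsilon_jy_j|\geq|y_{i-1}+\varepsilon_iy_i|,
\]
contrary to $\sum_j\delta_j<1$. By (d) and (e), each $Q_i$ thus has an $(s_{i-1},s_i)$-path $P_i$ with $\sigma(P_i)\leq\delta_i$, which is odd exactly when $i\in O$. These paths form an odd cycle with $\sigma<1$, a contradiction.

So (\ref{cyc}) always holds. Fix realizations on $Q_0,\ldots,Q_n$ with the chosen values $\rho_i$. By Lemma \ref{glue}, there is a random subset of $\{s_0,\ldots,s_n\}$ whose distribution on each pair $\{s_{i-1},s_i\}$ agrees with the realization on $Q_i$. Extend it to each $Q_i$ using that realization, conditioned on the outcome at $s_{i-1}$ and $s_i$. Every edge of $G_n$ lies in some $Q_i$, so the result is a realization of $x$.
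\end{proof}

\end{document}
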